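\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cW}{\mathcal W}
\newcommand{\sH}{\mathsf H}
\newcommand{\grdim}{\operatorname{gr.dim}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\st}{\mathrm{st}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Dimensions of string cohomology spaces via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borisov and Mavlyutov proved that their string cohomology spaces of
Calabi-Yau hypersurfaces have the dimensions predicted by the stringy Hodge
numbers. We give a proof that uses no result on intersection cohomology and
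quotes no hard Lefschetz theorem. The necessary positivity comes from K\"ahler
identities on a finite-dimensional complex attached to a triangulation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stringy Hodge numbers were introduced in \cite{BD,B3} as a substitute for the
Hodge numbers of crepant resolutions, which need not exist. For the Calabi-Yau
hypersurfaces of \cite{B2} they were calculated by Batyrev and Borisov
\cite{BB}. Borisov and Mavlyutov \cite{BM} then constructed bigraded vector
spaces out of certain subquotients $R_1(g,C)^\Sigma$ of deformed semigroup
rings. Their main result says that the dimensions of these spaces are the
stringy Hodge numbers. It has two parts: the graded dimension of
$R_1(g,C)^\Sigma$ is an explicit polynomial $\tilde S(C,t)$
\cite[Theorem 6.8]{BM}, and the stringy $E$-function is a sum of products of
such polynomials \cite[Theorem 7.2]{BM}.

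In \cite{BM} both parts rest on intersection cohomology. The second one starts
from the formula of \cite{BB}; Stapledon \cite{Sp} and Katz and Stapledon
\cite{KS} later showed how to reach the underlying Hodge-Deligne polynomials by
the classical methods of Danilov and Khovanskii \cite{DK}. The first part, which
concerns the vector spaces themselves, uses the theorem of \cite{BL,BBFK} that
the stalks of minimal sheaves on a fan are counted by $G$-polynomials. The hard
point there is a bound on the degrees of generators. It follows from the hard
Lefschetz theorem for the intersection cohomology of toric varieties, or from its
combinatorial version, which Karu \cite{K1} proved by building on McMullen's
theorem on simple polytopes \cite{Mc}.

In this paper we prove both parts, and we prove the degree bound instead of
quoting it. Triangulate the cone, and attach to the star of each simplex the image
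of its compactly supported cohomology in its cohomology, both defined by
piecewise polynomials. Restriction and Gysin maps $\delta$ and $\gamma$ between
these spaces satisfy $\delta\gamma+\gamma\delta=cL$, where $L$ is the Lefschetz
operator. The constant $c$ depends on a choice of weights, and we use three
choices. The values $c=1$ and $c=0$ prove the Hodge-Riemann relations by
induction on dimension, with no flips, deformations or blow-ups. The value $c=-1$
then gives a vanishing theorem, and the degree bound follows on taking Euler
characteristics. Besides standard facts on polyhedra, graded modules and
$\mathfrak{sl}_2$, the first part needs only Hochster's theorem that normal
semigroup rings are Cohen-Macaulay. It also does not need $\Sigma$ to be
projective, as is assumed in \cite{BM}. Mixed Hodge structures appear only in the
second part, whose statement involves them.

Many of the ingredients have appeared before. The idea of viewing the deformed
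rings as a flabby locally free sheaf is from \cite{BM}, and the formal
decomposition of such sheaves is from \cite{BL,BBFK}. The Hodge-Riemann relations
that we need are known by \cite{Mc,K2}, and the deduction of hard Lefschetz from
the relations in lower dimension is McMullen's. Another recent approach to
statements of this kind is \cite{AHL}, which takes a Lefschetz module as its
input. Finite-dimensional K\"ahler identities occur in \cite{GN}, and for fans in
\cite{AP,W}. In particular, Wang \cite{W} uses them on the complex of stars to
derive vanishing theorems from given Hodge-Riemann relations. Our vanishing
theorem is of the same Akizuki-Nakano type, and is a relative of the purity
theorem of \cite{CKS}. Shenfeld and van Handel \cite{SvH} proved the degree one
relations by a Bochner method. The point that appears to be new is that the
identities themselves yield the relations in all degrees, given only an
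elementary signature count for complete fans, and that the same complex then
computes the stalks.

The paper is arranged as follows. Section \ref{s:state} recalls the construction
and states the two theorems. Section \ref{s:fans} treats Poincar\'e duality for
piecewise polynomials, and Section \ref{s:kahler} contains the positivity
argument. In Section \ref{s:dim} we find the graded dimension of
$R_1(g,C)^\Sigma$, and in Section \ref{s:stringy} we compare with the stringy
Hodge numbers. The Appendix fixes the notation for $G$-polynomials.

\section{Deformed rings and string cohomology spaces}\label{s:state}

This section recalls the objects of \cite{BM} and states what will be proved
about them.

Let $C$ be a Gorenstein cone, that is, a pointed rational polyhedral cone whose
primitive generators have degree one for an integral linear function $\deg$. Let
$\Sigma$ be a rational fan that subdivides $C$. The ring $\CC[C]^\Sigma$ has a
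basis $[m]$ indexed by the lattice points of $C$. The product $[m][m']$ is
$[m+m']$ if $m$ and $m'$ lie in a common cone of $\Sigma$, and is zero otherwise.

\begin{defn}\cite{BM}
Let $g=\sum_{\deg m=1}g(m)[m]$. For a linear function $\varphi$ put
$\partial_\varphi g=\sum\varphi(m)g(m)[m]$, and let $R_0(g,C)^\Sigma$ be the
quotient of $\CC[C]^\Sigma$ by all $\partial_\varphi g$. The space
$R_1(g,C)^\Sigma$ is the span in $R_0(g,C)^\Sigma$ of the lattice points in the
relative interior of $C$. We call $g$ \emph{$\Sigma$-regular} if
$R_0(g,C)^\Sigma$ is finite-dimensional. The superscript is dropped when $\Sigma$
is the trivial subdivision.
\end{defn}

With $F$ running over the faces of $C$, and $G$ as in the Appendix, set
\begin{align*}
S(C,t)&=(1-t)^{\dim C}\sum_{m\in C}t^{\deg m},\\
\tilde S(C,t)&=\sum_{F\subseteq C}(-1)^{\dim C-\dim F}S(F,t)\,G([F,C],t).
\end{align*}

\begin{rem}
In \cite{BM} regularity means that $\dim C$ independent derivatives form a
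regular sequence. This implies our condition, since the quotient then has the
polynomial $S(C,t)$ as its Hilbert series. Regularity passes to faces. For the
trivial subdivision it is the usual nondegeneracy of a toric hypersurface
\cite[Theorem 4.8]{B1}. If the rays of $\Sigma$ are generated in degree one, a
generic $g$ is $\Sigma$-regular, because it is nondegenerate on each
$\sigma\in\Sigma$ and $\CC[C]^\Sigma$ embeds into $\bigoplus_\sigma\CC[\sigma]$.
\end{rem}

\begin{thm}\label{t:dim}
If $g$ is $\Sigma$-regular, then $\grdim R_1(g,C)^\Sigma=\tilde S(C,t)$.
\end{thm}

Now let $K$ and $K^*$ be the cones over dual reflexive polytopes $\Delta$ and
$\Delta^*$ of dimension $d$. The face of $K^*$ dual to a face $C\subseteq K$ is
denoted by $C^*$, so that $\dim C+\dim C^*=d+1$. A nondegenerate $f\in\CC[K]_1$
defines an ample Calabi-Yau hypersurface $Y\subset\PP_\Delta$. Let $\Sigma$ be a
subdivision of the normal fan of $\Delta$ whose primitive generators lie on the
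boundary of $\Delta^*$. The preimage $X\subset\PP_\Sigma$ of $Y$ is a semiample
Calabi-Yau hypersurface, crepant over $Y$. The cones over the polytopes
$\sigma\cap\Delta^*$ give a subdivision of $K^*$, again denoted by $\Sigma$.

\begin{thm}\label{t:st}
The stringy $E$-function of $X$ is
\[
E_\st(X;u,v)=\frac1{uv}\sum_{C\subseteq K}(-u)^{\dim C}\,
\tilde S(C,u^{-1}v)\,\tilde S(C^*,uv).
\]
For every $\Sigma$-regular $g\in\CC[K^*]_1$, the stringy Hodge number
$h^{p,q}_\st(X)$ is the dimension of
\[
\bigoplus_{C\subseteq K}
R_1(g_{C^*},C^*)^\Sigma_{(p+q-d+\dim C^*+1)/2}\otimes
R_1(f_C,C)_{(q-p+\dim C)/2},
\]
where $f_C$ and $g_{C^*}$ are the restrictions to the faces.
\end{thm}

\section{Piecewise polynomials on convex fans}\label{s:fans}

Here we attach to a triangulated convex cone a graded space with a nondegenerate
pairing. No lattice is involved until the end of Section \ref{s:dim}.

Let $V$ be a real vector space of dimension $n$, and let $A$ be its ring of
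polynomial functions, with linear functions in degree one. For a graded
$A$-module $B$ we write $\overline B=B/A_+B$. In a simplicial fan we fix a
generator $v_\rho$ of each ray $\rho$ and identify a cone with its set of rays.

\begin{defn}
A simplicial fan $\Phi$ in $V$ is \emph{convex} if its support is a convex cone of
dimension $n$, possibly containing lines, and it is equipped with a strictly
convex piecewise linear function $\ell$. This means that for each maximal cone
$\sigma$, the linear function $\ell_\sigma$ that agrees with $\ell$ on $\sigma$
satisfies $\ell(v_\rho)>\ell_\sigma(v_\rho)$ for all $\rho\notin\sigma$.
\end{defn}

Let $R=R(\Phi)$ be the $A$-algebra of continuous piecewise polynomial functions on
$\Phi$. It is the Stanley-Reisner ring in the piecewise linear functions $x_\rho$
defined by $x_\rho(v_{\rho'})=\delta_{\rho\rho'}$. We put
$x^\tau=\prod_{\rho\in\tau}x_\rho$. Call a cone \emph{interior} if it is not
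contained in the boundary of the support. The monomials whose variables form an
interior cone span the ideal $R^\circ$ of functions that vanish on the boundary.

Following Brion \cite{Br}, fix a volume form and put
\[
\int a=\sum_{\sigma\ \mathrm{maximal}}
\frac{a_\sigma}{\vol(\sigma)\,(x^\sigma)_\sigma}.
\]
Here $a_\sigma\in A$ is the polynomial that agrees with $a$ on $\sigma$, and
$\vol(\sigma)=|\det(v_\rho)_{\rho\in\sigma}|$. The poles of the summands are
simple and lie along the walls. The two residues along an interior wall cancel,
and an element of $R^\circ$ has no residue along a boundary wall. So $\int$ is an
$A$-linear map $R^\circ\to A$ of degree $-n$.

\begin{lem}\label{l:pd}
The $A$-modules $R$ and $R^\circ$ are free of finite rank, and $\int ab$ is a
perfect pairing between them. If $\Phi$ is complete, the induced form on
$\overline R$ has signature $\sum_p(-1)^p\dim\overline R{}^{\,p}$.
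\end{lem}

\begin{proof}
Choose a generic $\beta$ in the interior of the support. For a maximal cone
$\sigma$ write $\beta=\sum_{\rho\in\sigma}\beta_\rho v_\rho$, and split
$\sigma=\sigma^+\sqcup\sigma^-$ according to the signs of the $\beta_\rho$. The
cone $\sigma^+$ is interior. Otherwise it would be killed by a nonzero linear
function that is nonnegative on the support, and this function would be
nonpositive at $\beta$. For a maximal cone $\pi\ne\sigma$, the number
\[
\ell_\sigma(\beta)-\ell_\pi(\beta)
=\sum_{\rho\in\sigma\setminus\pi}\beta_\rho\,(\ell-\ell_\pi)(v_\rho)
\]
is positive if $\pi\supseteq\sigma^-$ and negative if $\pi\supseteq\sigma^+$.
Hence $x^{\sigma^-}x^{\tau^+}=0$ unless $\sigma=\tau$ or
$\ell_\sigma(\beta)>\ell_\tau(\beta)$. Also $\int x^\sigma=1/\vol(\sigma)$. The
matrix $\bigl(\int x^{\sigma^-}x^{\tau^+}\bigr)$ is therefore triangular and
invertible over $A$.

It follows that the $x^{\sigma^-}$ and the $x^{\sigma^+}$ are two bases of
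$\bigoplus_\sigma\operatorname{Frac}A$, which contains $R$. The coordinates of
$a\in R$ in the first basis are obtained from the polynomials
$\int ax^{\tau^+}$ by the inverse matrix, so they lie in $A$. Thus the
$x^{\sigma^-}$ form a basis of $R$. In the same way the $x^{\sigma^+}$ form a basis
of $R^\circ$.

If $\Phi$ is complete, then $R=R^\circ$. The Gram matrix
$\bigl(\int x^{\sigma^-}x^{\tau^-}\bigr)$ has constant nonzero determinant, so its
values at $0$ and at $\beta$ have the same signature. By the definition of $\int$,
the value at $\beta$ is congruent to a diagonal matrix with the signs
$(-1)^{|\sigma^-|}$.
\end{proof}

For the signature formula, compare \cite[Theorem 6.3]{BR}.

\begin{defn}
Let $W=W(\Phi)$ be the image of $R^\circ$ in $\overline R$. For $a,b\in W$, with
representatives in $R^\circ$, put $\langle a,b\rangle=(\int ab)(0)$.
\end{defn}

By Lemma \ref{l:pd}, this is a well-defined nondegenerate symmetric form that
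pairs the graded pieces $W^p$ and $W^{n-p}$.

For $\tau\in\Phi$, the cones containing $\tau$ project to a fan $\Phi/\tau$ in
$V/\operatorname{span}\tau$. It is convex, with the function induced by
$\ell-\ell_\sigma$ for any maximal $\sigma\supseteq\tau$. A cone containing $\tau$
is interior exactly when its image is. Put
\[
R_\tau=R/\operatorname{Ann}(x^\tau),\qquad
R_\tau^\circ=\{a\in R_\tau: x^\tau a\in R^\circ\}.
\]
These are obtained from $R(\Phi/\tau)$ and $R^\circ(\Phi/\tau)$ by adjoining the
variables $x_\rho$, $\rho\in\tau$. We may adjoin instead linear functions on $V$
that agree with these $x_\rho$ on $\tau$. Hence $R_\tau$ is free over $A$, and the
image $W_\tau$ of $R^\circ_\tau$ in $\overline{R_\tau}$ is $W(\Phi/\tau)$. By the
formula for $\int$, the form $\langle a,b\rangle_\tau=(\int x^\tau ab)(0)$ on
$W_\tau$ is a positive multiple of the form of $\Phi/\tau$.

\section{K\"ahler identities and positivity}\label{s:kahler}

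The goal of this section is Corollary \ref{c:bound}, which is the only
non-formal step in the proof of Theorem \ref{t:dim}. We assume $n>0$ in the
constructions below.

Let $\lambda=\sum_\rho\lambda_\rho x_\rho$ be a piecewise linear function such that
$\lambda_\rho\ge0$ and $\lambda-c\ell$ is linear for some constant $c$. We will use
three choices.
\begin{itemize}
\item[(a)] $c=1$ and all $\lambda_\rho>0$. Take $\ell-\ell_\sigma$ plus a small
linear function that is positive on the rays of $\sigma$.
\item[(b)] $c=0$, when $\Phi$ is not complete. Take a nonzero linear function that
is nonnegative on the support.
\item[(c)] $c=-1$ and all $\lambda_\rho>0$, when the support is pointed. Subtract
$\ell$ from a sufficiently positive linear function.
\end{itemize}
In each case, every nonzero interior cone has a ray with $\lambda_\rho>0$.

Introduce anticommuting variables $\theta_\rho$ for the rays with
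$\lambda_\rho>0$. With $\tau$ running over the cones formed by such rays, and
$\theta_\tau$ the corresponding ordered products, set
\[
\cW=\bigoplus_i\cW_i,\qquad \cW_i=\bigoplus_{|\tau|=i}W_\tau\,\theta_\tau,\qquad
\delta=\sum_\rho\theta_\rho,\qquad
\gamma=\sum_\rho\lambda_\rho x_\rho\frac{\partial}{\partial\theta_\rho}.
\]
In particular, $\cW_0=W$. The operators $\delta$ and $\gamma$ are first defined on
$R[\theta]$. They preserve $\bigoplus\operatorname{Ann}(x^\tau)\theta_\tau$ and
$\bigoplus(R^\circ:x^\tau)\theta_\tau$, so they act on $\cW$. They commute with
multiplication $L$ by $\ell$, and
\begin{equation}\label{e:basic}
\delta^2=\gamma^2=0,\qquad \{\delta,\gamma\}:=\delta\gamma+\gamma\delta=cL.
\end{equation}
Give $\cW$ the orthogonal sum $\langle\ ,\ \rangle$ of the forms
$(\prod_{\rho\in\tau}\lambda_\rho)\langle\ ,\ \rangle_\tau$. Then $L$ is
self-adjoint, and $\delta$ is adjoint to $\gamma$. We say that
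$W_\tau^p\theta_\tau$ has \emph{degree} $p$ and \emph{weight} $2p+|\tau|-n$, and we
let $\sH$ be multiplication by the weight. Both $\delta$ and $\gamma$ raise the
weight by one.

\begin{lem}\label{l:exact}
{\rm(i)} The map $\delta$ is injective on $W^p$ if $p<n$ or if $\Phi$ is not
complete.

{\rm(ii)} Let $\Phi$ be complete and let $\lambda$ be as in {\rm(a)}. If
$y\in\cW_1$ has degree at most $n-2$ and $\delta y=0$, then $y\in\delta W$.
\end{lem}

\begin{proof}
We prove the dual statements about $\gamma$. A nonconstant monomial of $R^\circ$ is
divisible by some $x_\rho$ with $\lambda_\rho>0$, so its class lies in
$\gamma\cW_1$. If $\Phi$ is not complete, $R^\circ$ contains no nonzero constants.
This gives (i).

For (ii), note that $W_\tau=\overline{R_\tau}$ and $R_\tau\cong x^\tau R$. The
sequence
\[
\bigoplus_{|\tau|=2}R_\tau\xrightarrow{\ \gamma\ }\bigoplus_\rho R_\rho
\xrightarrow{\ \gamma\ }R_+\longrightarrow0
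\]
is exact, because after rescaling each monomial contributes the end of the
augmented chain complex of a simplex. Hence $\cW_1/\gamma\cW_2=R_+/A_+R_+$, which
agrees with $W$ in degrees at least two. So $\gamma$ is exact at $\cW_1$ in
positive degrees, and these pair with the degrees at most $n-2$.
\end{proof}

We say that $\Phi$ satisfies (HL) if $L^k:W^p\to W^{n-p}$ is bijective whenever
$k=n-2p\ge0$. An element $a\in W^p$ is \emph{primitive} if $L^{k+1}a=0$. We say
that $\Phi$ satisfies (HR) if moreover $(-1)^p\langle a,L^ka\rangle>0$ for all
nonzero primitive $a$. If all $\Phi/\tau$, including $\Phi$ itself, satisfy (HL),
there is a unique operator $\Lambda$ of weight $-2$ on $\cW$ with
$[L,\Lambda]=\sH$. The primitive elements are those killed by $\Lambda$.

\begin{lem}\label{l:kahler}
Suppose that all $\Phi/\tau$ satisfy {\rm(HL)}. Then $\cW$ has a nondegenerate
symmetric form $(\ ,\ )$ with the following properties. The Lefschetz
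decompositions of the spaces $W_\tau^p$ together give an orthogonal decomposition
of $\cW$. On the primitive part of $W^p_\tau$ of weight $-k$, the form is a
positive multiple of $(-1)^p\langle a,L^kb\rangle$. It is positive definite on
$W_\tau$ if $\Phi/\tau$ satisfies {\rm(HR)}. Its adjoints are
\[
L^*=\Lambda,\qquad\delta^*=[\Lambda,\gamma],\qquad\gamma^*=-[\Lambda,\delta],
\]
and consequently
\begin{equation}\label{e:kahler}
\{\delta,\delta^*\}=\{\gamma,\gamma^*\}-c\sH,\qquad
\{\delta^*,\gamma^*\}=c\Lambda.
\end{equation}
\end{lem}

\begin{proof}
Let $s=e^Le^{-\Lambda}e^L$ be the Weyl element. In any finite-dimensional
representation of $\mathfrak{sl}_2$, a lowest weight vector $a$ of weight $-k$
satisfies
\[
s\,\frac{L^ja}{j!}=(-1)^j\frac{L^{k-j}a}{(k-j)!}.
\]
Let $\epsilon$ act by $(-1)^p$ in degree $p$, and put
$(a,b)=\langle a,s\epsilon b\rangle$. The displayed formula gives all the
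assertions except those on adjoints.

If $D'$ is adjoint to $D$ for $\langle\ ,\ \rangle$, then
$D^*=\epsilon s^{-1}D's\epsilon$. We have $s^{-1}Ls=-\Lambda$. In the
representation $\operatorname{End}\cW$, the operators $\gamma$ and $\delta$ are
highest weight vectors of weight one. So $s^{-1}\gamma s=[\Lambda,\gamma]$ and
$s^{-1}\delta s=[\Lambda,\delta]$. The operator $[\Lambda,\gamma]$ preserves the
degree, while $\Lambda$ and $[\Lambda,\delta]$ lower it by one. This gives the three
adjoints. Finally,
\[
\{\delta,\delta^*\}-\{\gamma,\gamma^*\}=[\Lambda,\{\delta,\gamma\}]=-c\sH,
\]
and the last identity is the adjoint of $\{\delta,\gamma\}=cL$.
\end{proof}

\begin{thm}\label{t:hr}
Every convex fan satisfies {\rm(HL)} and {\rm(HR)}.
\end{thm}

\begin{proof}
The case $n=0$ is clear. By induction, we assume the theorem for all $\Phi/\tau$
with $\tau\ne0$.

\emph{Step 1: {\rm(HL)}.} Use the choice (a). Let $a\in W^p$ satisfy $L^ka=0$, where
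$k=n-2p>0$. The components of $\delta a$ are primitive, and
\[
0=\langle a,L^ka\rangle=\langle a,\gamma\delta L^{k-1}a\rangle
=\langle\delta a,L^{k-1}\delta a\rangle.
\]
By induction $\delta a=0$, so $a=0$ by Lemma \ref{l:exact}(i). Since
$\dim W^p=\dim W^{n-p}$, this proves (HL).

\emph{Step 2: three identities.} Lemma \ref{l:kahler} now applies, for any choice
of $\lambda$. The form $(\ ,\ )$ is positive definite on $\cW_i$ for $i>0$, where we
write it as $\|\cdot\|^2$. Let $\Pi\subseteq W^p$ be the primitive part, of weight
$-k=2p-n\le 0$. The form is nondegenerate on $\Pi$, so it is enough to show that
it is semipositive there.

Put $T=\gamma\gamma^*$. For $a\in\Pi$, the element
$y=\gamma^*a=-\Lambda\delta a\in\cW_1$ has weight $-k-1$. The operators $\gamma$ and
$\delta^*$ vanish on $\cW_0$, so the second identity in \eqref{e:kahler} gives
$\delta^*y=0$. Also $\gamma^*y=0$, and $\Lambda y=0$ because $\gamma^*$ commutes with
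$\Lambda$. Thus $\Lambda Ta=\delta^*y+\gamma\Lambda y=0$, and $T$ preserves $\Pi$. We
have $\|y\|^2=(Ta,a)$. Applying the first identity in \eqref{e:kahler} to $a$ and to
$y$, we get
\begin{align}
\|\delta a\|^2&=(Ta,a)+ck\,(a,a),\label{e:one}\\
\|\delta y\|^2&=(Ta,Ta)+c(k+1)(Ta,a).\label{e:two}
\end{align}

\emph{Step 3: $\Phi$ is not complete.} Use the choice (b), so that $c=0$. By
\eqref{e:one} and Lemma \ref{l:exact}(i), $T$ is injective on $\Pi$, hence
surjective. By \eqref{e:two}, $(Ta,Ta)\ge0$. So the form is semipositive on $\Pi$.

\emph{Step 4: $\Phi$ is complete and $k>0$.} Use the choice (a), and put
\[
U=T+k+1,\qquad z=(k+1)\delta a+Ly\in\cW_1.
\]
Since $(\delta a,Ly)=-\|y\|^2$ and $\|Ly\|^2=(k+1)\|y\|^2$, the identity
\eqref{e:one} gives
\[
\|z\|^2=(k+1)^2\|\delta a\|^2-(k+1)\|y\|^2=k(k+1)(a,Ua).
\]
The identity \eqref{e:two} reads $\|\delta y\|^2=(Ta,Ua)$. Therefore
\[
(Ua,Ua)=\|\delta y\|^2+\tfrac1k\|z\|^2\ge0,
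\]
and it remains to see that $U$ is injective on $\Pi$. If $Ua=0$, then
$\delta y=0$. The degree of $y$ is $p-1\le n-2$, so $y=\delta b$ by Lemma
\ref{l:exact}(ii). Then $\|y\|^2=(b,\delta^*y)=0$. Hence $Ta=0$ and $(k+1)a=Ua=0$.

\emph{Step 5: $\Phi$ is complete and $k=0$.} Here $n$ is even, so each Lefschetz
string $a,La,\dots$ has odd length. A string that starts in degree $j$ contributes
$(-1)^j$ to $\sum_i(-1)^i\dim W^i$. By Step 4, it contributes the same amount to the
signature of $\langle\ ,\ \rangle$ when $j<p$. Lemma \ref{l:pd} now shows that
$\langle\ ,\ \rangle$ has signature $(-1)^p\dim\Pi$ on $\Pi$, as required.
\end{proof}

\begin{cor}\label{c:bound}
If the support of $\Phi$ is pointed and $n>0$, then the polynomial
$\sum_{\tau\in\Phi}(-1)^{|\tau|}\grdim W_\tau$ has degree less than $n/2$.
\end{cor}

\begin{proof}
Use the choice (c). The form $(\ ,\ )$ is positive definite on all of $\cW$, and
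$\{\delta,\delta^*\}=\{\gamma,\gamma^*\}+\sH$. So no nonzero element of positive weight
is killed by both $\delta$ and $\delta^*$, and the complex $(\cW,\delta)$ is exact in
positive weights. In a fixed degree $p\ge n/2$ all its terms have positive weight,
except for $W^{n/2}$, on which $\delta$ is injective by Lemma \ref{l:exact}(i). Thus
the degree $p$ part of the complex is exact and has Euler characteristic zero.
\end{proof}

\begin{rem}
For the cone over a square, cut along a diagonal, the nonzero terms come from the
two rays of the diagonal, the diagonal itself, and the two maximal cones. They add
up to $-2t+(1+t)-2=-(1+t)$. Up to sign, this is the $G$-polynomial of the square,
as the next section will explain.
\end{rem}

\section{Graded dimension of the spaces $R_1$}\label{s:dim}

We now prove Theorem \ref{t:dim}. First we show that, for any suitable system of
free modules on the faces of a cone, the ranks are related to the interior parts
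by one universal triangular matrix. Then we determine this matrix from a
triangulation. Products such as $rP$ are convolutions, in the notation of the
Appendix.

Let $C$ be a pointed polyhedral cone. For a face $F$, let $A_F$ be the ring of
real polynomial functions on its span.

\begin{defn}\cite{BL,BBFK}
A \emph{pure sheaf} $B$ on $C$ consists of finitely generated, nonnegatively graded
free $A_F$-modules $B_F$, with compatible graded restriction maps, linear over
$A_C$, such that each map
\[
B_F\longrightarrow B_{\partial F}:=\varprojlim_{F'\subsetneq F}B_{F'}
\]
is surjective. Let $b_B(F)$ be the graded rank of $B_F$. Let $r_B(F)$ be the graded
dimension of the image in $\overline{B_F}$ of the kernel of this map.
\end{defn}

\begin{lem}\label{l:univ}
There are polynomials $P(F,F')$, depending only on the cone
$F'/F\subset\operatorname{span}F'/\operatorname{span}F$, such that $P(F,F)=1$ and
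$b_B=r_BP$ for every pure sheaf $B$.
\end{lem}

\begin{proof}
By the graded Nakayama lemma, $B_F\to B_{\partial F}$ is the direct sum of a minimal
free cover of $B_{\partial F}$ and the zero map on a free module. The graded rank of
the latter is $r_B(F)$. Minimal covers exist and are unique up to isomorphism. By
induction on faces, a pure sheaf is therefore determined up to isomorphism by $r_B$,
and every collection of polynomials with nonnegative integer coefficients occurs as
$r_B$.

Let $B(F)$ be the sheaf for which $r$ is $1$ at $F$ and $0$ elsewhere, and put
$P(F,F')=b_{B(F)}(F')$. Comparing the values of $r$, we see that every $B$ is a direct
sum of shifts of the $B(F)$, with multiplicities $r_B(F)$. This gives $b_B=r_BP$.

Finally, a linear projection onto the span of $F$ gives compatible isomorphisms
$A_{F'}\cong A_{F'/F}\otimes A_F$ for $F'\supseteq F$. Take the sheaf $B(0)$ on $C/F$,
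tensor it with $A_F$, and extend it by zero to the faces not containing $F$. The
result is pure and has the same $r$ as $B(F)$, so it is $B(F)$. Hence $P(F,F')$ depends
only on $F'/F$.
\end{proof}

In all our examples there is a set of monomials, each assigned to a face, such that
$B_F$ has a basis of the monomials assigned to faces of $F$, and restriction to $F$
kills the others. Then $B_{\partial F}$ has a basis of those assigned to proper faces
of $F$. So $B_F\to B_{\partial F}$ is surjective, and its kernel is spanned by the
monomials assigned to $F$.

\begin{pr}\label{p:PQ}
Let $Q=P^{-1}$. Then $Q=\kappa Q^\vee$, and
\[
P(F,F')=G([F,F']^*,t),\qquad Q(F,F')=(-1)^{\dim F'-\dim F}G([F,F'],t).
\]
\end{pr}

\begin{proof}
By Lemma \ref{l:G}, it suffices to show that $Q$ is small and that $P^\vee=P\kappa$.
Since all the values depend only on quotient cones, we may use induction on $\dim C$
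and consider only the interval $[0,C]$, with $C\neq0$.

Choose a regular triangulation $\Phi$ of $C$, for instance by assigning generic heights
to its rays. Its restriction $\Phi_F$ to each face is a convex fan. For $\tau\in\Phi$,
let $B^\tau_F$ be $R_\tau(\Phi_F)$ if $\tau\subseteq F$, and zero otherwise. Assign a
monomial to the smallest face that contains $\tau$ and the rays of its variables. By
Section \ref{s:fans}, $B^\tau$ is pure, and $r_{B^\tau}(F)=\grdim W_\tau(\Phi_F)$ for
$\tau\subseteq F$.

For $F\ne0$ we have $\sum_\tau(-1)^{|\tau|}b_{B^\tau}(F)=0$. Indeed, a monomial whose
variables form the cone $\pi$ is counted with multiplicity $\sum(-1)^{|\tau|}$, where
$\tau\cup\pi\in\Phi_F$. This vanishes because the closed star of $\pi$ in $\Phi_F$ is
the cone over a contractible complex. For $F=0$ the sum is $1$. Since
$r_{B^\tau}=b_{B^\tau}Q$, we get
\[
Q(0,C)=\sum_{\tau\in\Phi}(-1)^{|\tau|}\grdim W_\tau(\Phi).
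\]
By Corollary \ref{c:bound}, this has degree less than $\frac12\dim C$.

Now let $b$ and $r$ belong to the sheaf $B^0$. By Lemma \ref{l:pd}, $r^\vee=r$, and the
graded rank of $R^\circ(\Phi_F)$ is $b^\vee(F)$. The decomposition of vector spaces
$R(\Phi_F)=\bigoplus_{F'\subseteq F}R^\circ(\Phi_{F'})$ gives $b=b^\vee\kappa^\vee$, that
is, $b^\vee=b\kappa$. Substituting $b=rP$, we find $r(P^\vee-P\kappa)=0$. Evaluate this
at $C$. The terms with $F\ne0$ vanish by induction, and $r(0)=1$. So
$(P^\vee-P\kappa)(0,C)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dim}]
Put $B_F=\CC[F]^\Sigma$, and let a linear function $\varphi$ act by
$\partial_\varphi g_F$. Assign each $[m]$ to the smallest face containing $m$. By
regularity, $B_F$ is finitely generated over $A_F\otimes\CC$.

We check that it is free. Let $n=\dim F$, and let $M_i=\bigoplus\CC[\sigma]$, summed
over the cones $\sigma\in\Sigma$ of dimension $n-i$ that lie in $F$ but not in its
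boundary. Restrictions with incidence signs give a complex
\[
0\longrightarrow B_F\longrightarrow M_0\longrightarrow M_1\longrightarrow\cdots
\longrightarrow M_n\longrightarrow0 .
\]
The $[m]$-component of $M_\bullet$ computes the Borel-Moore homology of the interior of
the tangent cone of $F$ at $m$. This interior is homeomorphic to $\RR^n$, so the complex
is exact. Each $\CC[\sigma]$ is a quotient of $B_F$, and is Cohen-Macaulay by Hochster's
theorem \cite[Theorem 6.3.5]{BH}. Thus a nonzero $M_i$ has depth $n-i$ over
$A_F\otimes\CC$. By the depth lemma $B_F$ has depth $n$, so it is free.

We conclude that $B$ is a pure sheaf. Its real dimensions are twice the complex ones, so
$b_B(F)=2S(F,t)$ and $r_B(C)=2\grdim R_1(g,C)^\Sigma$. Lemma \ref{l:univ} and
Proposition \ref{p:PQ} give
\[
\grdim R_1(g,C)^\Sigma=(SQ)(C)=\tilde S(C,t).\qedhere
\]
\end{proof}

\section{Stringy Hodge numbers of hypersurfaces}\label{s:stringy}

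In this section we prove Theorem \ref{t:st}. Proposition \ref{p:e} is due to
\cite{BB,BM}, and its proof follows the strategy of \cite{Sp,KS}. Throughout we put
$t=uv$, and we extend the involution $\vee$ by inverting both $u$ and $v$.

Let $F$ be a face of $K$ of dimension $n>0$. The polynomial $f_F$ defines a smooth
hypersurface $Z_F$ in a torus $T_F$ of dimension $n-1$. Its Hodge-Deligne polynomial
$E(Z_F)$ is the signed generating function of the Hodge numbers of $H^*_c(Z_F)$. Define
$e(F)$ by
\begin{equation}\label{e:e}
tE(Z_F)=(t-1)^{n-1}+(-1)^ne(F),\qquad e(0)=1.
\end{equation}
We use two classical facts from \cite[Sections 3 and 4]{DK}. First, the Gysin map
$H_c^i(Z_F)\to H_c^{i+2}(T_F)$ is an isomorphism of Hodge type $(1,1)$ for $i>n-2$. Since
$H^i_c$ has weights at most $i$, it follows that $e(F)$ has total degree at most $n$.
Second, the $\chi_y$-genus of $Z_F$ is given by $e(F)|_{u=1}=S(F,v)$.

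Take a smooth refinement of the normal fan of the polytope of $F$. The closure of $Z_F$
in the corresponding toric variety is smooth and transversal to the orbits. Let $Z_\tau$
be its intersection with the orbit of a cone $\tau$. The relative interior of $\tau$ lies
in that of the normal cone of a unique nonzero face $F'\subseteq F$. We write
$\tau\to F'$. Then $Z_\tau$ is the product of $Z_{F'}$ and a torus, so
\begin{equation}\label{e:strata}
E(Z_\tau)(t-1)^{|\tau|}=E(Z_{F'})(t-1)^{n-\dim F'}.
\end{equation}

\begin{pr}\label{p:e}
We have $(eQ)(F)=u^{\dim F}\tilde S(F,u^{-1}v)$ for all faces $F$.
\end{pr}

\begin{proof}
Let $n=\dim F>0$. Inclusion-exclusion gives
$E(Z_F)=\sum_\tau(-1)^{|\tau|}E(\overline{Z_\tau})$. By Poincar\'e duality on the smooth
complete varieties $\overline{Z_\tau}$,
\begin{align*}
t^{n-2}E(Z_F;u^{-1},v^{-1})&=\sum_\tau(-t)^{|\tau|}E(\overline{Z_\tau})
=\sum_\tau(1-t)^{|\tau|}E(Z_\tau)\\
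&=\sum_{0\ne F'\subseteq F}(1-t)^{n-\dim F'}E(Z_{F'}).
\end{align*}
The last step uses \eqref{e:strata} and $\sum_{\tau\to F'}(-1)^{|\tau|}=(-1)^{n-\dim F'}$.
Multiply by $t$, substitute \eqref{e:e}, and use Euler's relation
$\sum_{F'\ne0}(-1)^{\dim F'-1}=1$. The result is $e^\vee=e\kappa$.

Therefore $(eQ)^\vee=e\kappa Q^\vee=eQ$. Since $Q$ is small, $(eQ)(F)$ has total degree at
most $n$. The involution sends total degree $j$ to $2n-j$, so $(eQ)(F)$ is homogeneous of
degree $n$. At $u=1$ it equals $\tilde S(F,v)$, and this determines it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:st}]
Apply the above construction to $F=K$, with a smooth refinement of $\Sigma$. This gives a
log resolution of $X$. The normal cone of a face $F\neq0$ is identified with $F^*$, and the
divisor of a ray with primitive generator $v_\rho$ has discrepancy $\deg v_\rho-1$. By the
definition of the stringy $E$-function \cite{B3}, in which divisors of discrepancy zero may
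be included freely, and by \eqref{e:strata},
\begin{align*}
E_\st(X)&=\sum_\tau E(Z_\tau)\prod_{\rho\in\tau}\frac{t-1}{t^{\deg v_\rho}-1}\\
&=\sum_{F\ne0}E(Z_F)\,(t-1)^{\dim F^*}\sum_{m\in\operatorname{int}F^*}t^{-\deg m}
=\sum_{F\ne0}E(Z_F)\,S(F^*,t).
\end{align*}
The last equality is Ehrhart reciprocity.

Now substitute \eqref{e:e}, and put $\Psi=\sum_{m\in K^*}t^{-\deg m}$. By reflexivity, the
interior lattice points of $K^*$ are the translates of all its lattice points by one vector
of degree one. Hence
\begin{align*}
\sum_{F\ne0}(t-1)^{\dim F-1}S(F^*,t)&=(t-1)^d\sum_{m\in\partial K^*}t^{-\deg m}\\
&=(t-1)^{d+1}t^{-1}\Psi=S(K^*,t).
\end{align*}
This supplies the term $F=0$ in
\[
tE_\st(X)=\sum_{F\subseteq K}(-1)^{\dim F}e(F)\,S(F^*,t).
\]
On the cone $K^*$, the identity $S=\tilde SP$ reads
$S(F^*,t)=\sum_{C\supseteq F}G([F,C],t)\tilde S(C^*,t)$. Consequently,
\[
tE_\st(X)=\sum_{C\subseteq K}(-1)^{\dim C}(eQ)(C)\,\tilde S(C^*,t),
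\]
and Proposition \ref{p:e} gives the first assertion.

The terms of degree $i$ in $\tilde S(C^*,\cdot)$ and of degree $j$ in $\tilde S(C,\cdot)$
contribute to the monomial $u^pv^q$ with $p=\dim C+i-j-1$ and $q=i+j-1$. They do so with
the sign $(-1)^{\dim C}=(-1)^{p+q}$. Solving for $i$ and $j$ gives
\[
i=(p+q-d+\dim C^*+1)/2,\qquad j=(q-p+\dim C)/2 .
\]
Since $h^{p,q}_\st(X)$ is $(-1)^{p+q}$ times the coefficient of $u^pv^q$, the second
assertion follows from Theorem \ref{t:dim}.
\end{proof}

\section{Appendix. Convolution and $G$-polynomials}

We use the formalism of \cite{St}. Let $I=[F,F']$ be an interval of faces of a pointed
cone, with rank function $\operatorname{rk}$ and total rank $k=\dim F'-\dim F$. Its opposite
poset is denoted by $I^*$. In the convention of \cite{BM}, $G(I,t)=1$ if $k=0$. For $k>0$,
$G(I,t)$ is the part of degree less than $k/2$ of
\[
-\sum_{\hat0<x\le\hat1}(t-1)^{\operatorname{rk}x}\,G([x,\hat1],t),
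\]
where $\hat0$ and $\hat1$ are the least and greatest elements of $I$. The same rule defines
$G(I^*,t)$.

Functions on intervals with values in $\ZZ[t,t^{-1}]$ form a ring under the convolution
\[
(ab)(F,F')=\sum_{F\subseteq F''\subseteq F'}a(F,F'')\,b(F'',F').
\]
A function on faces is regarded as a function on the intervals $[0,F]$, so it can be
multiplied on the right. Put
\[
a^\vee(F,F')=t^k\,a(F,F')|_{t\to t^{-1}},\qquad \kappa(F,F')=(t-1)^k.
\]
The map $\vee$ is a ring involution, and $\kappa^\vee(F,F')=(1-t)^k$. Call $a$ \emph{small} if
$a(F,F)=1$ and $a(F,F')$ is a polynomial of degree less than $k/2$ for $k>0$. The recursion for
the inverse shows that the inverse of a small function is small.

\begin{lem}\label{l:G}
Suppose that $Q$ is small and that $P=Q^{-1}$ satisfies $P^\vee=P\kappa$. Then
$Q=\kappa Q^\vee$, $Q(I)=(-1)^kG(I,t)$ and $P(I)=G(I^*,t)$.
\end{lem}

\begin{proof}
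Multiplying $P^\vee=P\kappa$ by $Q$ on the left and by $Q^\vee$ on the right gives
$Q=\kappa Q^\vee$. Hence $Q^\vee=\kappa^\vee Q$, and the function $Q'(I)=(-1)^kQ(I)$ satisfies
$Q'^\vee=\kappa Q'$. For $k>0$ this says that
\[
Q'(I)-Q'^\vee(I)=-\sum_{\hat0<x\le\hat1}(t-1)^{\operatorname{rk}x}\,Q'([x,\hat1]).
\]
The terms of $Q'(I)$ have degree less than $k/2$, and those of $Q'^\vee(I)$ have degree greater
than $k/2$. So $Q'$ satisfies the recursion that defines $G$. The function $P$ is also small,
and $P^\vee=P\kappa$ is the same identity for the opposite poset.
\end{proof}

\end{document}
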